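# A short proof of Yokoi's theorem on envy-free matchings with lower quotas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yokoi characterized when a hospitals/residents instance with paramodular lower and upper quotas has an envy-free matching. We prove the full theorem using only the elementary properties of matroid rank. One stable matching, defined directly from a union of assignments, gives the existence statement, the rural hospitals property and the difficult implication together. The proof needs no fixed-point iteration, no theory of generalized matroids and no earlier theorem on stable matchings.

## 1. The theorem

Let $D$ and $H$ be finite sets of doctors and hospitals, and let $E\subseteq D\times H$ be the set of acceptable pairs. Each agent $v$ has a strict order $\succ_v$ on its set $A(v)$ of acceptable partners. For $N\subseteq E$, put $N(h)=\{d:(d,h)\in N\}$. We write $X+d$ for $X\cup\{d\}$ and $X-d$ for $X\setminus\{d\}$.

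Each hospital $h$ has quota functions $p_h,q_h:2^{A(h)}\to\mathbb Z$ with $0\le p_h(B)\le q_h(B)\le |B|$. Its feasible sets form the family
$$\mathcal F(p_h,q_h)=\{X\subseteq A(h):\ p_h(B)\le |X\cap B|\le q_h(B)\text{ for all }B\subseteq A(h)\}.$$
A pair $(p,q)$ is *paramodular* if $p$ is supermodular, $q$ is submodular, and all $B,B'$ satisfy the cross-inequality
$$q(B)-p(B')\ \ge\ q(B\setminus B')-p(B'\setminus B).$$

In this paper an *assignment* is a set $M\subseteq E$ with at most one pair for each doctor. It need not respect any quota. We write $M(d)$ for the hospital of $d$, and rank being unassigned below every acceptable hospital. A *matching* is an assignment with $M(h)\in\mathcal F(p_h,q_h)$ for all $h$.

Let $M$ be a matching, and let $(d,h)\in E$ satisfy $h\succ_d M(d)$.

- The pair has *justified envy* if $M(h)+d-d'$ is feasible for some $d'\in M(h)$ with $d\succ_h d'$.
- The pair *blocks* $M$ if it has justified envy or $M(h)+d$ is feasible.

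A matching is *envy-free* if no pair has justified envy, and *stable* if no pair blocks it.

**Theorem** (Yokoi [13, Theorem 4.3]). *Let $I$ be an instance in which every $(p_h,q_h)$ is paramodular. Let $I'$ be obtained by replacing these quotas with $(0,r_h)$, where*
$$r_h(B)=p_h(A(h))-p_h(A(h)\setminus B).$$
*Then $I'$ has a stable matching, and the following are equivalent.*

- **(a)** *$I$ has an envy-free matching.*
- **(b)** *Some stable matching $M'$ of $I'$ has $|M'(h)|=p_h(A(h))$ for all $h$.*
- **(c)** *Every stable matching $M'$ of $I'$ has $|M'(h)|=p_h(A(h))$ for all $h$.*

*Moreover, every $M'$ as in (b) is an envy-free matching of $I$.*

### Previous work

The model of quotas on sets of doctors is due to Huang [7]. Yokoi [13] proved the theorem and derived an $O(|E|^2)$ existence test. The same paper treats ordinary numerical quotas by alternating paths. It also proves NP-hardness for unrestricted quotas, a separate result that we do not revisit. Later work on numerical quotas, such as [8], quotes Yokoi's characterization.

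The only earlier proof of the paramodular theorem that I know is Yokoi's. In the arXiv version, whose numbering I follow, it runs through sixteen statements, A.1–A.16. It imports three substantial ingredients:

1. the correspondence between paramodular pairs and generalized matroids, with the simultaneous exchange property of Murota and Shioura [9];
2. Fleiner's construction of stable matchings from fixed points of a monotone map on $2^E\times2^E$ [3, 4];
3. Fleiner's rural hospitals theorem for matroids [3, 4].

The map is iterated once to find a stable matching. It is iterated again, from a starting point built from an envy-free matching, to prove (a)⇒(b).

### What is new

The contribution is a proof that uses none of these three ingredients. A greedy augmentation (Lemma 2) replaces the first. We then place the envy-free matchings of $I$ and the stable matchings of $I'$ in one class, the *guarded* assignments, on which no quota is imposed. A short argument about the union of this class (Lemma 4) replaces the other two ingredients and both iterations.

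Several underlying ideas are known. Domination in ordered matroids, and its relation to stability in Lemma 3(ii), come from Fleiner [3, 4]. Lemma 1 is the classical description of a generalized matroid by a matroid and a quotient of it. Taking the union of all candidates is the device behind the Knaster–Tarski theorem [12]. Sotomayor [11] obtained stable marriages as extremal members of a larger class, and Bonifacio et al. [2], following Blair [1], let hospitals choose from the union of two quasi-stable matchings. The final count is the usual one for the rural hospitals theorem [6]. No result of these papers is assumed below.

### Matroid facts used

We use the following textbook facts [10, Chapter 1]. A *rank function* is a monotone, submodular, integer-valued set function $\rho$ with $0\le\rho(B)\le|B|$. Adding an element raises the rank by $0$ or $1$. A set $X$ is *independent* if $\rho(X)=|X|$, or equivalently if $X\in\mathcal F(0,\rho)$. Subsets of independent sets are independent.

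A set $Z$ *spans* $d$ if $\rho(Z+d)=\rho(Z)$, and then every superset of $Z$ spans $d$. A *basis* of $Z$ is a maximal independent subset. It has $\rho(Z)$ elements and spans the same elements as $Z$.

- **Augmentation.** If $\rho(Z)<\rho(X)$, then adding some element of $X$ to $Z$ raises its rank.
- **Greedy bases.** Scan an ordered set, and keep each element that is not spanned by its predecessors. The kept elements of any initial segment form a basis of that segment.

## 2. One hospital

Fix a hospital, and write $A,p,q,r$ for $A(h),p_h,q_h,r_h$. All three functions vanish on $\emptyset$, and $r(A)=p(A)$.

**Lemma 1.** *Both $r$ and $q$ are rank functions, and*
$$0\le r(Z+d)-r(Z)\le q(Z+d)-q(Z)\qquad(Z\subseteq A,\ d\in A\setminus Z),\tag{1}$$
$$X\in\mathcal F(p,q)\iff q(X)=|X|\ \text{ and }\ r(X)=r(A).\tag{2}$$
*The families $\mathcal F(p,q)$ and $\mathcal F(0,r)$ have the same members of size $r(A)$.*

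*Proof.* Put $W=A\setminus Z$, so that $r(Z+d)-r(Z)=p(W)-p(W-d)$. By supermodularity this is at least $p(\{d\})\ge0$. By the cross-inequality with $B=Z+d$ and $B'=W$, it is at most $q(Z+d)-q(Z)$. This proves (1). Hence $r$ and $q$ are monotone, and $0\le r(B)\le q(B)\le|B|$. Both are submodular, so both are rank functions.

The upper quotas on $X$ say that $q(X)=|X|$. The lower quota on $A\setminus X$ forces $p(A\setminus X)=0$, that is, $r(X)=r(A)$. Conversely, $r(X)=r(A)$ implies every lower quota:
$$p(B)=r(A)-r(A\setminus B)\le r(X)-r(X\setminus B)\le|X\cap B|.$$
This proves (2). When $|X|=r(A)$, the right side of (2) is equivalent to $r(X)=|X|$, because $r(X)\le q(X)\le|X|$. ∎

From now on, "spans" and "basis" refer to $r$.

**Lemma 2.** *Let $Z\subseteq X\in\mathcal F(p,q)$ and $d\in A\setminus X$. If $Z$ does not span $d$, then $X+d-d'\in\mathcal F(p,q)$ for some $d'\in X\setminus Z$.*

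*Proof.* By (2), $X$ spans $d$, so $Z\ne X$. Grow $Z$, one element at a time, into a set $Y$ of size $|X|$. First add $d$, which raises $r$. At each later step, add an element of $X$ that raises $r$ if there is one, and otherwise an element of $X$ that raises $q$. The latter exists by augmentation, since the current set has fewer than $|X|=q(X)$ elements.

We have $q(Z)=|Z|$, and by (1) every step raises $q$. So $q(Y)=|Y|$. There are $|X\setminus Z|\ge r(X)-r(Z)$ steps, and by augmentation each raises $r$ until it reaches $r(X)=r(A)$. So $r(Y)=r(A)$, and $Y$ is feasible by (2). It has the required form because $Z+d\subseteq Y\subseteq X+d$ and $|Y|=|X|$. ∎

## 3. Guarded assignments

A set $N\subseteq E$ *dominates* a pair $(d,h)\in E$ if
$$\{d'\in N(h):\ d'\succ_h d\}\quad\text{spans $d$ with respect to $r_h$.}$$
Every superset of $N$ then dominates the pair too. An assignment $M$ is *guarded* if it dominates every pair $(d,h)\in E$ with $h\succ_d M(d)$.

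**Lemma 3.**

(i) *Every envy-free matching of $I$ is guarded.*

(ii) *A matching of $I'$ is stable if and only if it is guarded.*

*Proof.* Let $M$ be the matching, and let $h\succ_d M(d)$. Put $X=M(h)$ and $Z=\{d'\in X:d'\succ_h d\}$. Then $d\notin X$, and $h$ prefers $d$ to every member of $X\setminus Z$.

(i) If $Z$ did not span $d$, the pair $(d,h)$ would have justified envy by Lemma 2.

(ii) Here the feasible sets are the $r_h$-independent sets. If $Z$ spans $d$, no feasible set contains $Z+d$, so $(d,h)$ does not block. Otherwise $Z+d$ is independent. It either equals $X+d$ or can be augmented from $X$ to an independent set $X+d-d'$ with $d'\in X\setminus Z$. In both cases $(d,h)$ blocks. ∎

**Lemma 4.** *The instance $I'$ has a stable matching $S$ such that every guarded assignment $M$ satisfies*
$$M(d)\succeq_d S(d)\quad\text{for all }d\in D,\tag{3}$$
$$r_h(M(h))\le|S(h)|\quad\text{for all }h\in H.\tag{4}$$

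*Proof.* Let $U$ be the union of all guarded assignments. Call a pair of $E$ *free* if $U$ does not dominate it. **Let $S$ give each doctor her favourite free pair**, leaving her unassigned if she has none.

Let $G$ be the set of free pairs that lie in $U$. Then $G(h)$ is the greedy basis of $U(h)$, scanned from best to worst. It contains a basis of every initial segment of $U(h)$, so $G$ dominates every pair that $U$ dominates. We show that $S=G$.

*$G\subseteq S$.* Let $M$ be guarded. Any pair that a doctor $d$ prefers to $M(d)$ is dominated by $M\subseteq U$, so it is not free. This proves (3), and it shows that every free pair of $M$ belongs to $S$. Taking the union over $M$ gives $G\subseteq S$.

*$S\subseteq G$.* Any pair that a doctor $d$ prefers to $S(d)$ is not free, so it is dominated by $G\subseteq S$. Thus $S$ is itself guarded, and $S\subseteq U$. Its pairs are free, so $S\subseteq G$.

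Hence each $S(h)$ is a basis of $U(h)$. So $S$ is a guarded matching of $I'$, and it is stable by Lemma 3(ii). Finally, every guarded $M$ satisfies $r_h(M(h))\le r_h(U(h))=|S(h)|$. ∎

### Proof of the theorem

Lemma 4 gives a stable matching $S$ of $I'$.

**(a)⇒(b).** An envy-free matching $M$ of $I$ is guarded by Lemma 3(i). By (2), (4) and the independence of $S(h)$,
$$r_h(A(h))=r_h(M(h))\le|S(h)|\le r_h(A(h)).$$
Thus $|S(h)|=r_h(A(h))=p_h(A(h))$ for all $h$.

**(b)⇔(c).** A stable matching $M'$ of $I'$ is guarded by Lemma 3(ii). By (4), $|M'(h)|=r_h(M'(h))\le|S(h)|$ for all $h$. By (3), every doctor assigned in $S$ is assigned in $M'$, so $|M'|\ge|S|$. Hence $|M'(h)|=|S(h)|$ for all $h$ and all stable $M'$.

**(b)⇒(a), and the last assertion.** Let $M'$ be as in (b). Whether $M'$ is an envy-free matching depends only on the feasibility of the sets $M'(h)$ and $M'(h)+d-d'$, where $d\notin M'(h)$ and $d'\in M'(h)$. All these sets have size $r_h(A(h))$, so by Lemma 1 they are feasible in $I$ exactly when they are feasible in $I'$. Since $M'$ is an envy-free matching of $I'$, it is an envy-free matching of $I$. ∎

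## 4. Consequences

**A worst envy-free matching.** If $I$ has an envy-free matching, then $S$ is one. By (3), every doctor weakly prefers every envy-free matching of $I$ to $S$. In particular, the doctors assigned in $S$ are exactly those assigned in all envy-free matchings.

**Numerical quotas.** Suppose that $h$ requires only $l_h\le|M(h)|\le u_h$, where $0\le l_h\le u_h\le|A(h)|$. Take
$$r_h(B)=\min(l_h,|B|),\qquad q_h(B)=\min(u_h,|B|),\qquad p_h(B)=l_h-r_h(A(h)\setminus B).$$
The conclusions of Lemma 1 are then immediate, and paramodularity was used nowhere else. We recover [13, Theorem 2.6]: an envy-free matching exists if and only if a stable matching for the capacities $l_h$ fills every hospital. In this case an assignment is guarded when each hospital $h$ that a doctor would prefer already holds at least $l_h$ doctors whom it ranks above her.

**The $O(|E|^2)$ existence test.** By the theorem, it suffices to find any stable matching of $I'$ and check its sizes. Ordinary deferred acceptance [5, 3] does this within the bound of [13, Theorem 4.4]. We include the verification for completeness. As in [13], evaluation oracles for the $p_h$ are given, and we may discard agents with no acceptable partner.

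Start with $M=\emptyset$. While some unassigned doctor has an untried acceptable hospital, assign her to the best such hospital $h$. If $X=M(h)$ becomes $r_h$-dependent, find its shortest dependent initial segment in the order $\succ_h$, and unassign the last doctor $x$ of that segment.

The doctor $x$ is spanned by her predecessors in $X$. Thus the rejected pair $(x,h)$ is dominated, and removing $x$ changes the span of no initial segment of $X$. It follows that dominated pairs stay dominated throughout. Also $r_h(X-x)=r_h(X)=|X|-1$, so the removal restores independence.

At termination, every pair $(d,h)$ with $h\succ_d M(d)$ has been rejected. So $M$ is a guarded matching of $I'$, and it is stable by Lemma 3(ii). There are at most $|E|$ proposals, and a proposal to $h$ takes $O(|A(h)|)$ operations and oracle calls. The total is $O(|E|^2)$.
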